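\documentclass{article}
\usepackage{latexsym,amsfonts,amsmath}
\title{A residue proof of the Veselov--Pensko\"\i\ theorem
on Poisson brackets for the Volterra lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of A.~P.~Veselov and
A.~V.~Pensko\"\i\ which characterizes the algebro-geometric Poisson brackets
compatible with the higher Volterra flows and identifies their hamiltonians.
Both parts follow from one application of the residue theorem.
No canonical variables for the quadratic or the cubic bracket are needed.
\end{abstract}

\smallskip

\noindent\textbf{AMS MSC 37J35, 37K10, 14H70}

\bigskip

For many integrable systems the poles of the Bloch eigenfunction supply
canonical coordinates. This observation of H.~Flaschka and
D.~McLaughlin~\cite{FM} was turned into a definition by A.~P.~Veselov and
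S.~P.~Novikov~\cite{VN1,VN2}, who introduced algebro-geometric Poisson brackets
and studied their compatibility with the KdV hierarchy.
For the Volterra lattice
$$
\dot c_n=c_n(c_{n+1}-c_{n-1})
$$
of odd period the compatibility problem was solved by Veselov and
Pensko\"\i~\cite{VP}.

Their proof, the only one known to us, compares an arbitrary bracket with
the standard quadratic one. It therefore depends on Pensko\"\i's construction of
canonical variables for the quadratic bracket~\cite{P} (see~\cite{FP} for
a later bi-hamiltonian derivation). It also needs the expansions of the
logarithms of the discriminant and of the Floquet multiplier in terms of the
traces of powers of the Lax matrix, which are obtained from Waring's formula.

In this note we prove the whole theorem without any of these results.
We keep from~\cite{VP} the idea of treating Hamilton's equations as a linear
system whose matrix consists of the velocities of the poles. The difference is
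that we invert this matrix directly, by summing the residues of one differential.

The tool itself is classical. Residues give the velocity of the divisor
under a Lax flow in the works of P.~van Moerbeke and D.~Mumford~\cite{MM}
and P.~Griffiths~\cite{G}, and they give the hamiltonians in the theory of
I.~M.~Krichever and D.~H.~Phong~\cite{KP}. The linearization of the Volterra
flows is also known (see~\cite{FV}). What we add is the remark that this
calculation, done in a suitably normalized basis of differentials, already
contains the theorem. We carry it out in full, starting from the definition
of the flows.

We begin with the objects which enter the statement. Let $T=2N+1$, $N\ge1$, and let
$$
(L\psi)_n=a_{n+1}\psi_{n+1}+a_n\psi_{n-1},\qquad
a_{n+T}=a_n\in\mathbb C\setminus\{0\},\qquad c_n=a_n^2 .
$$
The equation $L\psi=\lambda\psi$ has a nonzero solution with
$\psi_{n+T}=\rho\psi_n$ exactly when $\rho+\rho^{-1}=\Delta(\lambda)$, where
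$$
\Delta(\lambda)=\sum_{i=0}^N(-1)^iI_i\lambda^{2N+1-2i},\qquad
I_0=(a_1\cdots a_T)^{-1},
$$
is the discriminant. With $y=\rho-\Delta/2$ this is the spectral curve
$$
\Gamma:\quad y^2=\Delta(\lambda)^2/4-1,
$$
which is always assumed to be nonsingular. It has genus $2N$, an involution
$\sigma(y,\lambda)=(-y,-\lambda)$, and two points $P_\pm$ over $\lambda=\infty$,
at which $y\sim\pm\Delta/2$. Away from the branch points the solution $\psi$ is
unique up to a factor, which we fix by $\psi_0=1$.

The definition of the brackets is based on the following standard description
of $\psi$ (see~\cite{K,MM} and, for zero-diagonal operators,~\cite{FV}).
The functions $\psi_n$, $n\in\mathbb Z$, are rational in $\lambda$, $\rho$ and the
coefficients of $L$, and
\begin{equation}
\psi_n=O(\lambda^{\pm n})\quad\mbox{at }P_\pm .
\label{growth}
\end{equation}
The smallest effective divisor which bounds the finite poles of all $\psi_n$ has the form
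$$
{\cal D}=\sum_{i=1}^N(\gamma_i+\sigma\gamma_i),\qquad \gamma_i=(y_i,\lambda_i).
$$
Call $L$ generic if the $2N$ numbers $\pm\lambda_i$ are distinct and all
$y_i\ne0$. Such operators are dense among those with a given $\Gamma$, and near
each of them $I_0,\dots,I_N,\lambda_1,\dots,\lambda_N$ are local coordinates.
We calculate at generic operators; equalities of vector fields extend to the
others by continuity.

The $\sigma$-invariant holomorphic differentials on $\Gamma$ have the basis
$\lambda^{2N-2l}d\lambda/y$, $l=1,\dots,N$. At $P_-$ the function
$\lambda^{2N-2l}/y$ is a series in odd powers of $\lambda^{-1}$ which starts with
$-2I_0^{-1}\lambda^{-2l-1}$. A triangular change therefore gives a basis
$f_1d\lambda,\dots,f_Nd\lambda$ such that
\begin{equation}
f_l=2\lambda^{-2l-1}+O(\lambda^{-2N-3})\quad\mbox{at }P_- .
\label{basis}
\end{equation}

Following~\cite{VP}, we call a Poisson bracket algebro-geometric if its symplectic
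leaves are the level surfaces of a function $A(I_0,\dots,I_N)$, the annulator,
and the symplectic form on them is
$$
\omega=d\sum_{i=1}^NQ(\Gamma,\gamma_i)\,d\lambda_i .
$$
Here $Q$ is an analytic, possibly multivalued, function on $\Gamma$ which depends
analytically on $\Gamma$. It is required that $Qd\lambda$ be $\sigma$-invariant up
to a form depending only on $A$ and $\lambda$, and that near $P_-$
\begin{equation}
Q=Q_0(A,\lambda)+\sum_{m\ge -M}q_m(\Gamma)\lambda^{-m}.
\label{laurent}
\end{equation}
A function of the annulator means a function which is locally constant on
the leaves. A vector field $X$ has the hamiltonian $h$ if it is tangent to the
leaves and $\iota_X\omega=-dh$ on each of them.
Derivatives of functions on $\Gamma$ with respect to time or to the parameters of the
curve are taken at fixed $\lambda$.

Let $\cal L$ be the $T\times T$ matrix by which $L$ acts on periodic sequences, and
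let $J_k=\frac1{2k}\operatorname{tr}{\cal L}^{2k}$. The $k$-th Volterra flow $X_k$,
$k=1,\dots,N$, is generated by $J_k$ in the quadratic bracket
$\{c_i,c_j\}_1=c_ic_j(\delta_{i+1,j}-\delta_{j+1,i})$. Explicitly,
\begin{equation}
\dot c_n=c_n(u_{n+1}-u_{n-1}),\qquad u_n=c_n\frac{\partial J_k}{\partial c_n}.
\label{flow}
\end{equation}
The Lax form of these equations is well known (it goes back to~\cite{Man,KM}),
and it takes only a few lines to check.

\medskip
\noindent{\sc Claim.}
Let $B$ be the lower triangular operator with $B+B^t=L^{2k}$. Then $X_k$ is given
by $\dot L=[L,B]$, and it preserves $\Gamma$.

\medskip
\noindent{\sc Proof.}
We have $u_n=a_n({\cal L}^{2k-1})_{n-1,n}$, so that
$u_n+u_{n+1}=({\cal L}^{2k})_{nn}$. Since $2k<T$, this equals
$(L^{2k})_{nn}=2B_{nn}$. Thus~(\ref{flow}) reads
$$
\dot a_n=a_n(B_{nn}-B_{n-1,n-1})=[L,B]_{n-1,n}.
$$
The operator $[L,B]$ is symmetric because $[L,B+B^t]=0$. It vanishes above the
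first superdiagonal because $B$ is lower triangular, and on the diagonal because
$B_{mn}=0$ for odd $m-n$. Hence $\dot L=[L,B]$. For each $\rho\ne0$ both $L$ and $B$
act on the $T$-dimensional space of sequences with $\psi_{n+T}=\rho\psi_n$.
The eigenvalues of $L$ on this space are therefore conserved, and so is $\Delta$.
$\Box$

\medskip
\noindent{\sc Definition} (see~\cite{VP}).
Compatibility of an algebro-geometric bracket with the higher Volterra flows
means that each of $X_1,\dots,X_N$ has a hamiltonian in this bracket.

\medskip
\noindent{\sc Theorem} (Veselov and Pensko\"\i~\cite{VP}).
Let an algebro-geometric bracket be given by $A$ and $Q$.

\noindent a) If it is compatible with the higher Volterra flows and
$h_1,\dots,h_N$ are their hamiltonians, then at $P_-$
$$
Q=\sum_{k=1}^N2h_k\lambda^{-2k-1}+O(\lambda^{-2N-2})
$$
up to terms which depend only on $\lambda$ and the annulator.

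\noindent b) Compatibility is equivalent to the following condition:
the derivatives of $Qd\lambda$ along a basis of tangent vectors to the surface
$A=\mathrm{const}$ in the space of curves form a basis of the
$\sigma$-invariant holomorphic differentials on $\Gamma$.

\medskip
\noindent{\sc Remark.}
At $P_+$ the expansion~(\ref{basis}) holds with the opposite sign. So if
(\ref{laurent}) is imposed at $P_+$, the proof below gives the same theorem with
$-2h_k$ in place of $2h_k$.

\medskip
The proof rests on one identity, in which $A$ and $Q$ do not appear.

\medskip
\noindent{\sc Lemma.}
The $N\times N$ matrices $(f_l(\gamma_i))$ and $(X_k\lambda_i)$ are inverse to each
other:
$$
\sum_{i=1}^Nf_l(\gamma_i)\,X_k\lambda_i=\delta_{lk}.
$$

\noindent{\sc Proof.}
Let the dot denote $X_k$. Differentiating $L\psi=\lambda\psi$ and using the Claim,
we get $(L-\lambda)(\dot\psi+B\psi)=0$. Since $\dot\rho=0$, the solution
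$\dot\psi+B\psi$ has the same multiplier as $\psi$. Hence
\begin{equation}
\dot\psi+B\psi=g\psi,\qquad g=(B\psi)_0=\lambda^{2k}-(B^t\psi)_0,
\label{g}
\end{equation}
where the factor $g$ is found from $\psi_0=1$.

The sum $(B\psi)_0$ involves only $\psi_n$ with $n\le0$, and $(B^t\psi)_0$ only
those with $n\ge0$. By~(\ref{growth}) the meromorphic function $g$ is regular at
$P_+$ and equals $\lambda^{2k}+O(1)$ at $P_-$. Its other poles are simple and lie
in $\cal D$. Choose $n$ such that $\psi_n$ has a pole at $\gamma_i$, say
$\psi_n=r/(\lambda-\lambda_i)+O(1)$ with $r\ne0$. The terms with
$(\lambda-\lambda_i)^{-2}$ in the $n$-th component of~(\ref{g}) give
$$
\operatorname{res}_{\gamma_i}g\,d\lambda=\dot\lambda_i .
$$
In the same way the residue at $\sigma\gamma_i$ is $-\dot\lambda_i$, while
$f_l(\sigma\gamma_i)=-f_l(\gamma_i)$.

Thus the differential $gf_l\,d\lambda$ has the residue $f_l(\gamma_i)\dot\lambda_i$
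at both $\gamma_i$ and $\sigma\gamma_i$. By~(\ref{basis}) its residue at $P_-$ is
$-2\delta_{lk}$. It has no other poles, and the sum of its residues is zero.
$\Box$

\medskip
\noindent{\sc Proof of the theorem.}
Let $b_1,\dots,b_N$ be local coordinates on a surface $A=\mathrm{const}$ in the
space of curves, and let $\partial_j=\partial/\partial b_j$. Then
$$
\omega=\sum_{i,j}\partial_jQ(\gamma_i)\,db_j\wedge d\lambda_i .
$$
As $\omega$ is nondegenerate, the $N$ differentials $\partial_jQ\,d\lambda$ are
linearly independent.

By the Claim $X_k$ is tangent to the leaves and $X_kb_j=0$. The equations
$\iota_{X_k}\omega=-dh_k$ therefore say that the $h_k$ do not depend on
$\lambda_1,\dots,\lambda_N$ and that
$$
\sum_{i=1}^N\partial_jQ(\gamma_i)\,X_k\lambda_i=\partial_jh_k,\qquad j,k=1,\dots,N.
$$
By the Lemma this system is equivalent to
$\partial_jQ(\gamma_i)=\sum_k(\partial_jh_k)f_k(\gamma_i)$. With $\Gamma$ fixed,
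$\gamma_i$ ranges over an open subset of $\Gamma$, so the last equality continues
analytically to the whole curve. We conclude that
\emph{$h_1,\dots,h_N$ are hamiltonians of $X_1,\dots,X_N$ if and only if they do not
depend on the $\lambda_i$ and}
\begin{equation}
\partial_jQ\,d\lambda=\sum_{k=1}^N(\partial_jh_k)\,f_k\,d\lambda
\quad\mbox{on }\Gamma,\qquad j=1,\dots,N.
\label{main}
\end{equation}

Suppose that the bracket is compatible. By~(\ref{main}) the $N$ independent
differentials $\partial_jQ\,d\lambda$ are holomorphic and $\sigma$-invariant, so they
form a basis. Moreover, (\ref{main}) and~(\ref{basis}) give
$$
\partial_j\Bigl(Q-\sum_{k=1}^N2h_k\lambda^{-2k-1}\Bigr)=O(\lambda^{-2N-3})
\quad\mbox{at }P_-
$$
for all $j$. So the terms of the expression in parentheses, up to and including
the one with $\lambda^{-2N-2}$, depend only on $\lambda$ and the annulator.
This proves a) and one half of b).

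Conversely, suppose that each $\partial_jQ\,d\lambda$ is holomorphic and
$\sigma$-invariant, that is, a linear combination of the $f_kd\lambda$. Comparing
(\ref{laurent}) with~(\ref{basis}), we see that the coefficient of $f_kd\lambda$ is
$\frac12\partial_jq_{2k+1}$. Hence~(\ref{main}) holds with $h_k=\frac12q_{2k+1}$, and
the bracket is compatible. $\Box$

\medskip
We end with the example $T=3$, in which the signs and constants can be checked
by hand. Here
$$
\Delta=\frac{\lambda^3-(c_1+c_2+c_3)\lambda}{a_1a_2a_3},\qquad
\psi_1=\frac{a_1\lambda+a_2a_3\rho}{\lambda^2-c_2},\qquad
f_1=-\frac{I_0}{y}.
$$
The pole $\gamma_1$ has $\lambda_1=a_2$ and $\rho=-a_3/a_1$, so that
$y_1=(c_1-c_3)/(2a_1a_3)$. The Volterra equation gives
$$
\dot\lambda_1=\tfrac12a_2(c_3-c_1)=-y_1/I_0=1/f_1(\gamma_1),
$$
as the Lemma asserts. For $A=I_0$ and $Q=2\lambda^{-1}\ln\rho$ we find
$\partial Q/\partial I_1=-1/y=f_1/I_0$, and~(\ref{main}) gives
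$h_1=I_1/I_0=c_1+c_2+c_3$. For $A=I_1$ and $Q=2\lambda^{-3}\ln\rho$ we find
$\partial Q/\partial I_0=1/y=-f_1/I_0$, whence
$h_1=-\ln I_0=\frac12\ln(c_1c_2c_3)$. These are the familiar hamiltonians of the
Volterra lattice in the quadratic and in the cubic bracket.

\end{document}
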